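\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[Words of finite width]{Words have finite width in finitely generated abelian-by-minimax groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group-word $w$ has finite width in a group $G$ if every element of the verbal subgroup $w(G)$ is a product of boundedly many $w$-values and their inverses. In the sixties Stroud proved that all words have finite width in finitely generated abelian-by-nilpotent groups, and later Roman'kov proved the same for polycyclic groups. We settle the question whether this remains true in abelian-by-polycyclic groups. The answer is positive, and the polycyclic quotient can be replaced by any finitely generated virtually soluble group of finite rank. We also show that no other finitely generated soluble group can play this role.
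\end{abstract}
\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_k)$ be a group-word. For a group $G$ we write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup they generate. The word $w$ has width at most $m$ in $G$ if every element of $w(G)$ is a product of at most $m$ elements of $G_w\cup G_w^{-1}$. A group in which every word has finite width is called verbally elliptic.

Among soluble groups there are two classical sources of verbally elliptic groups. Stroud \cite{stroud} proved that finitely generated abelian-by-nilpotent groups have this property, and the result extends to their finite extensions (see \cite[Chapter 2]{segal}). Roman'kov \cite{romankov} proved that polycyclic groups have it, and Segal \cite[Chapter 2]{segal} extended this to virtually soluble minimax groups. On the other hand, the word $[[x_1,x_2],[x_3,x_4]]$ can have infinite width in a finitely generated nilpotent-by-abelian group (see \cite{romankov} and \cite[Chapter 3]{segal}). The surveys \cite{bm,nikolov} describe what is known.

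The natural class containing the groups of Stroud and those of Roman'kov is P. Hall's class of finitely generated abelian-by-polycyclic groups. Rhemtulla \cite{rhemtulla} showed that the word $[x_1,x_2]$ has finite width in these groups. To the best of our knowledge, it has remained open whether all words do. A positive answer is a special case of the following theorem.

\begin{theorem}\label{ta}
Let $G$ be a group with an abelian normal subgroup $A$ such that $G/A$ is a virtually soluble minimax group. Suppose that $G/A$ is finitely generated or virtually torsion-free. Then every word $w$ has finite width in $G$, and the width is bounded in terms of $w$ and $G/A$ only.
\end{theorem}

No finiteness condition is imposed on $A$. The theorem contains the result of Stroud. Its proof uses that of Segal. By the example mentioned above, ``abelian'' cannot be replaced by ``nilpotent''.

A finitely generated soluble group is minimax exactly when it has finite rank. Our second theorem shows that the condition on $G/A$ cannot be weakened within this class of groups either.

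\begin{theorem}\label{tb}
For a finitely generated soluble group $H$ the following conditions are equivalent.
\begin{enumerate}
\item $H$ has finite rank.
\item Every extension of an abelian group by $H$ is verbally elliptic.
\item The restricted wreath product $\Z\wr H$ is verbally elliptic.
\end{enumerate}
\end{theorem}

For instance, $\Z\wr H$ is verbally elliptic when $H$ is polycyclic or $H=\langle a,t\mid a^t=a^2\rangle$, but not when $H=C_2\wr\Z$.

Recall that $w$ is concise in a class of groups if $w(G)$ is finite for each group $G$ of the class in which $G_w$ is finite. A finite set of values is already attained in a finitely generated subgroup. So Theorem \ref{ta} also shows that every word is concise in extensions of abelian groups by virtually soluble groups of finite rank.

The idea behind our proof comes from the work of Detomi, Morigi and Shumyatsky on conciseness \cite[Lemma 4.1]{dms}. They substitute $x_i^s$ for $x_i$. This sends word-values to word-values, while on the $j$th lower central factor of a nilpotent group it is just multiplication by $s^j$. We take the exponent from a group ring instead of the integers. For a suitable exponent $u$, the substitution induces an automorphism of a cover of $G/A$ which acts as $u^{\otimes j}$ on the $j$th lower central factor of a nilpotent normal subgroup. Its powers move any finite subset of that subgroup into one fixed finitely generated subgroup. This makes up for the fact that the group ring of a minimax group need not be Noetherian.

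Other ingredients have precedents as well. Factoring out the values obtained by varying an argument inside an abelian normal subgroup is a standard step (cf. \cite[Chapter 2]{segal}). Contracting automorphisms are familiar from the theory of constructible groups \cite{bb}, and covers of minimax groups were used for other purposes in \cite{kl}. Proposition \ref{donkin} below extends a theorem of Donkin \cite{donkin} on polycyclic groups.

We do not settle the problem whether $[x_1,x_2]$ has finite width in every finitely generated soluble group \cite[Question 21]{nikolov}. Our method also leaves the following question unanswered.
\bigskip

{\it Does Theorem \ref{ta} remain true when the minimax group $G/A$ is neither finitely generated nor virtually torsion-free?}
\bigskip

The next section contains the required facts on minimax groups and their modules. Section 3 collects some lemmas on words and on commutative rings. Theorem \ref{ta} is proved in Section 4, and Theorem \ref{tb} in Section 5.

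\section{On minimax groups and their modules}

A group has rank at most $r$ if each of its finitely generated subgroups can be generated by $r$ elements. The class of groups of finite rank is closed under subgroups, quotients and extensions. A tensor product of two abelian groups of finite rank has finite rank. A soluble group is minimax if it has a finite series each of whose factors satisfies the maximal or the minimal condition. Such a group has finite rank. We will use the following results.

\begin{theorem}[{Segal \cite[Chapter 2]{segal}}]\label{segalthm}
Virtually soluble minimax groups are verbally elliptic.
\end{theorem}

\begin{lemma}[{see \cite[Section 10.3]{rob2}}]\label{structure}
A finitely generated soluble group of finite rank is minimax. The Fitting subgroup of a soluble minimax group is nilpotent, and the quotient by it is finitely generated and virtually abelian.
\end{lemma}

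\begin{lemma}[{P. Hall, see \cite[Section 15.3]{rob}}]\label{hall}
Let $P_0$ be a normal subgroup of $P$ with $P/P_0$ virtually polycyclic. A $\Z P$-module generated by a Noetherian $\Z P_0$-submodule is Noetherian.
\end{lemma}

In particular, the group ring of a finitely generated nilpotent group is Noetherian. More generally, a crossed product of a right Noetherian ring by a polycyclic group is right Noetherian \cite[Section 1.5]{mr}.

For polycyclic groups the next proposition is due to Donkin \cite{donkin}.

\begin{proposition}\label{donkin}
Let $H$ be a finitely generated virtually soluble group of finite rank. Let $M$ be a finitely generated right $\Q H$-module and $U$ a finite-dimensional submodule. Then $M$ has a submodule $B$ of finite codimension such that $B\cap U=0$.
\end{proposition}

\begin{proof}
We may replace $H$ by a subgroup of finite index, since afterwards we can intersect the finitely many translates of $B$. By Mal'cev's theorem, a soluble linear group is virtually triangularizable over the algebraic closure of the field. Together with Lemma \ref{structure}, this allows us to assume that $N=H'$ is nilpotent and acts unipotently on $U$. Let $I$ be the augmentation ideal of $\Q N$, so that $UI^r=0$ for some $r$. We first show that
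\begin{equation}\label{ar}
U\cap MI^n=0\quad\text{for some }n.
\end{equation}

Put $\Lambda=\varprojlim\Q N/I^n$. Let $\Lambda_n$ be the kernel of $\Lambda\to\Q N/I^n$ for $n>0$, and put $\Lambda_n=\Lambda$ for $n\leq0$. The group $N$ is the directed union of its finitely generated subgroups $X$ of the same torsion-free rank as $N$. Let $I_X$ be the augmentation ideal of $\Q X$. As $X$ and $N$ have the same rational Mal'cev completion, the map $\Q X/I_X^n\to\Q N/I^n$ is an isomorphism \cite[Appendix A]{quillen2}. Thus $\Lambda$ is the $I_X$-adic completion of $\Q X$.

The ring $\Q X$ is Noetherian and $I_X$ has the Artin--Rees property \cite[Section 11.2]{passman}. Hence completion is exact on finitely generated $\Q X$-modules, so $\Lambda$ is a flat left $\Q X$-module and $\Lambda_n=I_X^n\Lambda$. Passing to the union, we see that $\Lambda$ is flat over $\Q N$ and that $\Lambda_n=I^n\Lambda$.

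By \cite{quillen1}, the graded ring $\bigoplus\Lambda_n/\Lambda_{n+1}$ is the enveloping algebra of a finite-dimensional Lie algebra, so it is Noetherian. A complete filtered ring whose graded ring is Noetherian has Noetherian Rees ring \cite[Chapter II, Section 2.2]{lvo}. Thus $\mathcal L=\bigoplus_{n\in\Z}\Lambda_nt^n$ is right Noetherian. Conjugation by $H$ preserves the filtration, so we can form the crossed products $\Gamma=\Lambda*(H/N)$ and $\mathcal L*(H/N)$. The latter is right Noetherian.

Consider the finitely generated $\Gamma$-module $\widehat M=M\otimes_{\Q N}\Lambda=M\otimes_{\Q H}\Gamma$. Since $UI^r=0$, we have $U\otimes_{\Q N}\Lambda=U$. By flatness $U$ embeds in $\widehat M$, as a $\Gamma$-submodule with $U\Lambda_r=0$. The module $\bigoplus_n\widehat M\Lambda_nt^n$ is finitely generated over $\mathcal L*(H/N)$. Therefore its submodule $\bigoplus_n(U\cap\widehat M\Lambda_n)t^n$ is generated in degrees at most $n_0$, for some $n_0\geq0$. For $n=n_0+r$ this gives $U\cap\widehat M\Lambda_n\subseteq U\Lambda_r=0$, and \eqref{ar} follows.

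Choose a submodule $B\supseteq MI^n$ maximal subject to $B\cap U=0$, and pass to $M/B$. Now $MI^n=0$, every nonzero submodule of $M$ meets $U$, and we must show that $M$ is finite-dimensional. Note that $M$ is Noetherian, being finitely generated over a crossed product of the finite-dimensional algebra $\Q N/I^n$ by $H/N$.

Put $M_i=\{x\in M\mid xI^i=0\}$. Then $M_1$ is a finitely generated module over the commutative Noetherian ring $\Q[H/N]$. The annihilator $\mathfrak b$ of $U\cap M_1$ in this ring has finite codimension. By the Artin--Rees lemma $M_1\mathfrak b^s\cap U=0$ for some $s$, so $M_1\mathfrak b^s=0$ and $M_1$ is finite-dimensional. Finally, multiplication embeds $M_{i+1}/M_i$ in $\operatorname{Hom}_{\Q}(I^i/I^{i+1},M_1)$. Hence $M=M_n$ is finite-dimensional.
\end{proof}

\section{Preliminaries}

The width of a word does not increase on passing to a quotient. The following observation goes in the other direction, and its proof is immediate.

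\begin{lemma}\label{lift}
Let $B$ be a normal subgroup of $G$. Suppose that $w$ has width at most $m$ in $G/B$ and that every element of $w(G)\cap B$ is a product of at most $n$ elements of $G_w\cup G_w^{-1}$. Then $w$ has width at most $m+n$ in $G$.
\end{lemma}

The Fox derivatives $D_i$ are the maps from a free group to its integral group ring determined by $D_ix_j=\delta_{ij}$ and $D_i(uv)=(D_iu)v+D_iv$. If $H$ is a group, the elements $D_iw(h_1,\dots,h_k)\in\Z H$, where $h_1,\dots,h_k\in H$, will be called the {\it derivative values} of $w$. We denote by $J_w(H)$ the left ideal they generate. Every automorphism of $H$ permutes the derivative values. Applying this to inner automorphisms, we see that $J_w(H)$ is a two-sided ideal.

Let $A$ be an abelian normal subgroup of $G$, regarded as a right module for $H=G/A$. Induction on the length of $w$ gives
\begin{equation}\label{fox}
w(g_1a_1,\dots,g_ka_k)=w(g_1,\dots,g_k)\prod_{i=1}^ka_i^{\,D_iw(g_1A,\dots,g_kA)}
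\end{equation}
for all $g_i\in G$ and $a_i\in A$.

\begin{lemma}\label{linear}
With this notation, put $J=J_w(H)$. Suppose that every finite subset of $J$ lies in a left ideal generated by $m$ derivative values. Then every element of the normal subgroup $AJ$ is a product of at most $2m$ elements of $G_w\cup G_w^{-1}$.
\end{lemma}

\begin{proof}
An element of $AJ$ involves only finitely many elements of $J$. So in additive notation it has the form $a_1d_1+\dots+a_md_m$, where $a_l\in A$ and the $d_l$ are derivative values. By \eqref{fox}, each $a_ld_l$ lies in $G_w^{-1}G_w$.
\end{proof}

Now let $H=F/K$, where $F$ is free on $f_1,\dots,f_d$, and let $\PP$ be the free right $\Z H$-module on $e_1,\dots,e_d$. The homomorphism $F\to H\ltimes\PP$ given by $f_i\mapsto(f_iK)e_i$ identifies the relation module $\RR=K/K'$ with a submodule of $\PP$, and there is an exact sequence
\begin{equation}\label{magnus}
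0\to\RR\to\PP\to\Z H\to\Z\to0
\end{equation}
(see \cite[Section II.5]{brown}).

\begin{lemma}\label{tor}
Put $J=J_w(H)$. The image of $w(F)\cap K$ in $\RR/\RR J$ is contained in $U=(\RR\cap\PP J)/\RR J$. As an abelian group, $U$ is isomorphic to $\Tor_1^{\Z H}(\Z,J)$.
\end{lemma}

\begin{proof}
By \eqref{fox}, all $w$-values of $H\ltimes\PP$ lie in the subgroup $H\ltimes\PP J$. This gives the first statement. Further, $U$ is the kernel of the map $\RR\otimes_{\Z H}\Z H/J\to\PP\otimes_{\Z H}\Z H/J$. By \eqref{magnus} this kernel is $\Tor_2^{\Z H}(\Z,\Z H/J)$, which is isomorphic to $\Tor_1^{\Z H}(\Z,J)$.
\end{proof}

The next lemma will provide the exponent for our substitution.

\begin{lemma}\label{unit}
Let $\OO$ be a finitely generated commutative ring whose additive group has finite rank. There are a unit $u$ of $\OO$ and a subring $\OO_0$ containing $u$ such that $\OO_0$ is finitely generated as an additive group and $\OO=\bigcup_{n\geq0}u^{-n}\OO_0$.
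\end{lemma}

\begin{proof}
It suffices to find a unit $u$, integral over $\Z$, such that for every $x\in\OO$ some $u^nx$ is integral over $\Z$. Indeed, if $y_1,\dots,y_r$ generate $\OO$, we can then take $\OO_0=\Z[u,u^ny_1,\dots,u^ny_r]$ with $n$ large. Both invertibility and integrality can be checked modulo the nilradical, so we assume that $\OO$ is reduced.

Then $\OO$ embeds in the product of the fraction fields $K_1,\dots,K_s$ of its quotients by the minimal primes. Each $K_i$ is a finite field or a number field. If $K_i$ is finite, put $B_i=K_i$. Otherwise let $S_i$ be the set of finite places at which the image of $\OO$ in $K_i$ is not integral, and let $B_i$ be the ring of $S_i$-integers. The set $S_i$ is finite because $\OO$ is finitely generated, and $B_i$ is generated by the image of $\OO$ and the ring of integers of $K_i$. So $B=\prod B_i$ is a finitely generated $\OO$-module, and $B\otimes\Q=\OO\otimes\Q$. Hence $eB\subseteq\OO$ for some positive integer $e$.

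As class numbers are finite, $B$ has a unit $v$ with positive valuation at every place in every $S_i$. The ring $B/eB$ is finite, so some positive power $u$ of $v$ is congruent to $1$ modulo $eB$. Then $u$ and $u^{-1}$ belong to $\OO$, and $u$ has the required properties.
\end{proof}

\section{Theorem \ref{ta}}

Let $N$ be a nilpotent normal subgroup of a group $H$. An automorphism $\sigma$ of $H$ will be called a {\it contraction} of $(H,N)$ if it normalizes $N$, acts trivially on $H/N$, and there is a finitely generated subgroup $N_0$ of $N$ such that
$$\sigma(N_0)\leq N_0\qquad\text{and}\qquad N=\bigcup_{j\geq0}\sigma^{-j}(N_0).$$

\begin{proposition}\label{cover}
Let $Y$ be a virtually soluble minimax group which is finitely generated or virtually torsion-free. There is a finitely generated group $H$ of finite rank with the following properties.
\begin{enumerate}
\item $H$ has a nilpotent normal subgroup $N$ such that $H/N$ is virtually abelian and $(H,N)$ admits a contraction.
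\item Every finite subset of $Y$ lies in the image of a homomorphism $H\to Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{structure}, $Y$ has a nilpotent normal subgroup $X$ such that $Q=Y/X$ is finitely generated and virtually abelian. If $Y$ is virtually torsion-free, we choose $X$ torsion-free. Let $Q_0$ be an abelian normal subgroup of finite index in $Q$, and let $C$ be the ring of $Q$-invariants in $\Z Q_0$. Then $C$ is central in $\Z Q$. By Noether's theorem on invariants, $C$ is a finitely generated ring and $\Z Q$ is a finitely generated $C$-module. Call an ideal $\mathfrak a$ of $C$ {\it small} if the additive group of $C/\mathfrak a$ has finite rank. A product of small ideals is small, because $\mathfrak a/\mathfrak a\mathfrak b$ is a finitely generated $C/\mathfrak b$-module.

We claim that $X$ has a central series $X=X_1\geq\dots\geq X_{c+1}=1$ of normal subgroups of $Y$ such that each $X_i/X_{i+1}$ is annihilated by a small ideal $\mathfrak a_i$. If $X$ is torsion-free, take the upper central series. Its factors are torsion-free of finite rank, so their endomorphism rings have finite rank.

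If $Y$ is finitely generated, take the lower central series. As $Q$ is finitely presented, $X/X'$ is a finitely generated $C$-module. The image of $C$ in $\operatorname{End}(X/X')$ embeds in a finite direct power of $X/X'$, so it has finite rank. Hence the image $\Omega$ of $\Z Q$ has finite rank too. The $i$th lower central factor is an image of $(X/X')^{\otimes i}$, on which $\Z Q$ acts through the ring $\Omega^{\otimes i}$. This ring has finite rank, and the claim follows.

Let $y_1,\dots,y_s$ generate $Y$ modulo $X$, and let $r$ be the rank of $X$. Let $F$ be free of rank $s+r$. Map $F$ onto $Q$ by sending the first $s$ generators to the elements $y_iX$ and the others to $1$, and let $R$ be the kernel. Let $\Phi$ be the set of all homomorphisms $F\to Y$ which lift this map. Put
$$K=\bigcap_{\varphi\in\Phi}\ker\varphi,\qquad H=F/K,\qquad N=R/K,\qquad M=N/N'.$$
Any finite subset of $Y$ lies in a subgroup generated by $y_1,\dots,y_s$ and $r$ elements of $X$. So (2) holds. The group $N$ embeds in a Cartesian power of $X$ and is therefore nilpotent. If $\tau$ is an endomorphism of $F$ inducing the identity on $Q$, then $\varphi\tau\in\Phi$ for all $\varphi\in\Phi$. Hence $\tau(K)\leq K$, and $\tau$ induces an endomorphism of $H$.

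Let $R_i$ be the intersection of the subgroups $\varphi^{-1}(X_i)$ over $\varphi\in\Phi$. Then $R_1=R$ and $R_{c+1}=K$. The $\Z Q$-module $R_i/R_{i+1}$ embeds in a Cartesian power of $X_i/X_{i+1}$, so it is annihilated by $\mathfrak a_i$. Consequently $M$ is annihilated by the small ideal $\mathfrak a=\mathfrak a_1\cdots\mathfrak a_c\ker\varepsilon$, where $\varepsilon:C\to\Z$ is the augmentation. As $Q$ is finitely presented, $M$ is a finitely generated module over $\OO=C/\mathfrak a$. So $M$ has finite rank. The lower central factors of $N$ are images of tensor powers of $M$, whence $N$ and $H$ have finite rank.

Choose $u$ and $\OO_0$ as in Lemma \ref{unit}. Since $\varepsilon$ factors through $\OO$, we have $\varepsilon(u)=\pm1$. Replacing $u$ by $u^2$, we assume that $\varepsilon(u)=1$. A central element of $\Z Q$ acts on $H^2(Q,M)=\operatorname{Ext}^2_{\Z Q}(\Z,M)$ as multiplication by its augmentation. So multiplication by $u$ fixes the class of the extension $H/N'$ of $M$ by $Q$. Therefore $H/N'$ has an endomorphism which acts as $u$ on $M$ and trivially on $Q$. It lifts to an endomorphism of $F$, and this induces an endomorphism $\sigma$ of $H$. In the same way $u^{-1}$ gives an endomorphism $\sigma'$. Both $\sigma\sigma'$ and $\sigma'\sigma$ act trivially on $Q$ and on $M$, and hence on all lower central factors of $N$. It follows that $\sigma$ is an automorphism.

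The action of $\sigma$ on $\gamma_i(N)/\gamma_{i+1}(N)$ is induced by $u^{\otimes i}\in\OO_0^{\otimes i}$. So on this factor $\sigma$ satisfies a monic polynomial over $\Z$, say of degree $n_i$. We deduce that every finitely generated subgroup of $N$ lies in a finitely generated subgroup which $\sigma$ maps into itself. Indeed, suppose that $T=\langle t_1,\dots,t_l\rangle$ satisfies $\sigma(T)\leq T\gamma_i(N)$, as it certainly does for $i=1$. Write $\sigma(t_\nu)\in Tz_\nu$ with $z_\nu\in\gamma_i(N)$. Adjoining the elements $\sigma^n(z_\nu)$ with $0\leq n<n_i$, we obtain a finitely generated subgroup $T_1$ with $\sigma(T_1)\leq T_1\gamma_{i+1}(N)$. After finitely many steps we reach the required subgroup.

Let $M_0$ be the $\OO_0$-span of a finite generating set of the $\OO$-module $M$. This is a finitely generated group, and $M=\bigcup_jM_0u^{-j}$. Choose a finitely generated subgroup $N_0$ of $N$ with $\sigma(N_0)\leq N_0$ whose image in $M$ contains $M_0$. The ascending union of the subgroups $\sigma^{-j}(N_0)$ maps onto $M$. Since $N$ is nilpotent, this union is $N$. Thus $\sigma$ is a contraction.
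\end{proof}

In the next two lemmas $H$ and $N$ are as in Proposition \ref{cover} and $\sigma$ is a contraction. We write $N_j=\sigma^{-j}(N_0)$. Thus $N_0\leq N_1\leq\cdots$, and $\sigma(N_j)\leq N_j$ for all $j$. Let $P=H\rtimes\langle\sigma\rangle$, where $\langle\sigma\rangle$ is taken to be infinite cyclic and $\sigma h\sigma^{-1}=\sigma(h)$.

We say that a left $\Z P$-module $V$ is {\it tame} if, for some $j$, it is generated by a finitely generated $\Z N_j$-submodule $L$ with $\sigma L\subseteq L$. An example is $\Z H$, with the natural action of $\sigma$ and $L=\Z N_0$.

\begin{lemma}\label{tame}
Let $V$ be a tame module, and let $L$ be as in the definition.
\begin{enumerate}
\item $V$ is the ascending union of the $\Z H$-submodules $\sigma^{-n}(\Z H\,L)$, where $n\geq0$.
\item $V$ is a Noetherian $\Z P$-module.
\item If $v\in V$ and $i$ is large enough, then $\sum_{n\geq0}\Z N_i\,\sigma^nv$ is a finitely generated $\Z N_i$-module.
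\item Every $\Z P$-submodule of $V$ is tame.
\item The abelian group $\Z\otimes_{\Z H}V$ has finite rank and finite torsion subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\sigma^{-n}L$ form an ascending chain, and $\sigma^{-n}L$ is a finitely generated $\Z N_{j+n}$-module. So their union $V_0$ is a module for $P_0=N\rtimes\langle\sigma\rangle$. Since $V=\Z H\,V_0$, we obtain (1).

If $V_1$ is a $\Z P_0$-submodule of $V_0$, then $V_1=\bigcup_n\sigma^{-n}(V_1\cap L)$. As $L$ is Noetherian over $\Z N_j$, it follows that $V_0$ is Noetherian over $\Z P_0$. Since $\sigma$ acts trivially on $H/N$, the subgroup $P_0$ is normal in $P$, with quotient $H/N$. Now (2) follows from Lemma \ref{hall}.

To prove (3), replace $L$ by a suitable $\sigma^{-n}L$ and $j$ by $j+n$, so that $v\in h_1L+\dots+h_lL$ with $h_\nu\in H$. Let $i$ be so large that $N_i$ contains all $h_\nu N_jh_\nu^{-1}$ and all $\sigma(h_\nu)h_\nu^{-1}$. Then $\sum_\nu\Z N_ih_\nu L$ is a finitely generated $\Z N_i$-module which contains $v$ and is mapped into itself by $\sigma$. As $\Z N_i$ is Noetherian, (3) follows.

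Statement (4) is a consequence of (2) and (3).

Finally, $\sigma$ induces an automorphism of $\Z\otimes_{\Z H}V$, and the image $\bar L$ of $\Z H\,L$ in this group is finitely generated. By (1), the group is the ascending union of the subgroups $\sigma^{-n}\bar L$. These are all isomorphic, so they have the same rank and their torsion subgroups have the same finite order. This proves (5).
\end{proof}

\begin{lemma}\label{ideal}
Let $w$ be a word and $J=J_w(H)$.
\begin{enumerate}
\item There is an integer $m$ such that every finite subset of $J$ lies in a left ideal generated by $m$ derivative values.
\item The group $\Tor_1^{\Z H}(\Z,J)$ has finite rank and finite torsion subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ permutes the derivative values, $J$ is a $\Z P$-submodule of the tame module $\Z H$. By Lemma \ref{tame}(2), it is generated over $\Z P$ by finitely many derivative values. By Lemma \ref{tame}(3), for large $j$ their images under the non-negative powers of $\sigma$ span a finitely generated $\Z N_j$-module $L$. So $L$ is generated by finitely many derivative values $d_1,\dots,d_m$, and $\sigma L\subseteq L$. By Lemma \ref{tame}(1), $J$ is the ascending union of the left ideals generated by $\sigma^{-n}(d_1),\dots,\sigma^{-n}(d_m)$. These generators are again derivative values, and (1) is proved.

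Write $\sigma(d_i)=\sum_lc_{il}d_l$ with $c_{il}\in\Z N_j$. Let $E$ be the free left $\Z H$-module on $b_1,\dots,b_m$. Define $p:E\to J$ and $\tau:E\to E$ by
$$p\Big(\sum_ir_ib_i\Big)=\sum_ir_id_i,\qquad \tau\Big(\sum_ir_ib_i\Big)=\sum_{i,l}\sigma(r_i)c_{il}b_l.$$
Then $p\tau=\sigma p$. For $n\geq0$, let $E_n$ be the group $E$ with $r\in\Z H$ acting as $\sigma^n(r)$. Each $E_n$ is a free $\Z H$-module, and $\tau:E_n\to E_{n+1}$ is $\Z H$-linear. So the direct limit $V$ of these modules is flat over $\Z H$.

Denote by $[x,n]$ the image in $V$ of $x\in E_n$. The rule $\sigma[x,n]=[\tau x,n]$ makes $V$ a $\Z P$-module, with $\sigma^{-1}[x,n]=[x,n+1]$. This module is tame, being generated by $\sum_i\Z N_j[b_i,0]$. The map $[x,n]\mapsto\sigma^{-n}(p(x))$ is a $\Z P$-epimorphism from $V$ onto $J$. Its kernel $S$ is tame by Lemma \ref{tame}(4). As $V$ is flat, $\Tor_1^{\Z H}(\Z,J)$ embeds in $\Z\otimes_{\Z H}S$. Now (2) follows from Lemma \ref{tame}(5).
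\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{ta}]
Let $H$ be the group given by Proposition \ref{cover} for $Y=G/A$. Every element of $w(G)$ lies in $w(G_1)$ for some subgroup $G_1\geq A$ such that $G_1/A$ is an image of $H$. The fibre product of $G_1$ and $H$ over $G_1/A$ is an extension of $A$ by $H$ which maps onto $G_1$. So we may assume that $G/A=H$, provided that we bound the width in terms of $w$ and $H$ only.

Put $J=J_w(H)$. By Lemmas \ref{ideal}(1) and \ref{linear}, the elements of $AJ$ are products of boundedly many $w$-values and their inverses. In view of Lemma \ref{lift} we may assume that $AJ=0$. By \eqref{fox}, the value $w(g_1,\dots,g_k)$ now depends only on the cosets $g_iA$.

Fix a presentation $H=F/K$ with $F$ free of finite rank, and let $\RR$ and $\PP$ be as in \eqref{magnus}. Define $K_1$ by $K_1/K'=\RR J$. Lift the map $F\to H$ to a homomorphism $F\to G$. Its image supplements $A$, so it has the same set of $w$-values as $G$. Its kernel contains $K_1$, because $A$ is abelian and $AJ=0$. Hence it is enough to prove that $w$ has finite width in the single group $F/K_1$, which depends only on $w$ and $H$. So let $G=F/K_1$ and $A=K/K_1=\RR/\RR J$.

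By Lemma \ref{tor}, $w(G)\cap A$ is contained in $U=(\RR\cap\PP J)/\RR J$. By Lemmas \ref{tor} and \ref{ideal}(2), $U$ has finite rank and its torsion subgroup $T$ is finite. Both $U$ and $A$ are submodules of the finitely generated right $\Z H$-module $\PP/\RR J$. Put $M=(\PP/\RR J)\otimes\Q$. By Proposition \ref{donkin}, $M$ has a submodule $B_1$ of finite codimension which meets $U\otimes\Q$ trivially.

Let $B$ be the kernel of the natural map $A\to M/B_1$. Then $B$ is normal in $G$, the quotient $A/B$ has finite rank, and $B\cap U=T$. The group $G/B$ is finitely generated, virtually soluble and of finite rank. By Lemma \ref{structure} and Theorem \ref{segalthm}, $w$ has finite width in $G/B$. Moreover, $w(G)\cap B$ is contained in $T$ and is therefore finite. Lemma \ref{lift} now shows that $w$ has finite width in $G$.
\end{proof}

\section{Theorem \ref{tb}}

The derived words are defined by $\delta_0=x_1$ and $\delta_{j+1}=[\delta_j,\delta_j]$, where the two entries are written in disjoint sets of variables. Thus $\delta_j(G)$ is the term $G^{(j)}$ of the derived series. We show that one of these words detects infinite rank. The argument is a count of generators, in the spirit of the examples in \cite[Chapter 3]{segal}.

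\begin{proposition}\label{converse}
Let $H$ be a finitely generated group such that $H^{(j)}/H^{(j+1)}$ has infinite rank. Then $\delta_{j+1}$ has infinite width in $\Z\wr H$.
\end{proposition}

\begin{proof}
Since $\Z\wr H$ maps onto $\Z\wr(H/H^{(j+1)})$, we may assume that $B=H^{(j)}$ is abelian. As $B$ is not finitely generated, $H/B$ is infinite. Write $G=\Z\wr H=H\ltimes A$, where $A=\Z H$ is the right regular module.

For $0\leq i<j$ choose $h_i\in H^{(i)}\setminus H^{(i+1)}$, and put
$$\rho=(h_0-1)(h_1-1)\cdots(h_{j-1}-1).$$
The $2^j$ group elements in the expansion of $\rho$ lie in distinct cosets of $B$, as one sees by reducing modulo $H',H'',\dots$ in turn. Since $[a,h]=a(h-1)$ for $a\in A$ and $h\in H$, we have $A\rho\leq G^{(j)}$. Hence $A\rho(b-1)\leq G^{(j+1)}$ for every $b\in B$.

A value of $\delta_{j+1}$ has the form $[ba,b'a']$ with $b,b'\in B$ and $a,a'\in A$. As $b$ and $b'$ commute, it lies in $A(b-1)+A(b'-1)$. Therefore a product of at most $m$ values and their inverses lies in the kernel of the natural map $\Z H\to\Z[H/Y]$, for some subgroup $Y$ of $B$ generated by $2m$ elements.

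Given $m$, choose $b_1,\dots,b_n\in B$ generating a subgroup which cannot be generated by $2m$ elements. Since $H/B$ is infinite, there are $t_1,\dots,t_n\in H$ such that the supports of the elements $t_i\rho$ are pairwise disjoint modulo $B$. The element
$$z=\sum_{i=1}^nt_i\rho(b_i-1)$$
belongs to $G^{(j+1)}$. Suppose that $z$ maps to zero in $\Z[H/Y]$, where $Y\leq B$. The terms $t_ig(b_i-1)$, with $g$ in the support of $\rho$, are supported on distinct cosets of $B$. So each of them maps to zero, which means that $b_i\in Y$ for all $i$. Since $Y$ is abelian, it cannot be generated by $2m$ elements. Thus $z$ is not a product of $m$ or fewer values of $\delta_{j+1}$ and their inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tb}]
By Lemma \ref{structure} and Theorem \ref{ta}, (1) implies (2). Clearly (2) implies (3). If the soluble group $H$ has infinite rank, then so does one of the factors of its derived series, and Proposition \ref{converse} shows that (3) fails.
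\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} G. Baumslag and R. Bieri, Constructable solvable groups, Math. Z. {\bf 151} (1976), 249--257.

\bibitem{bm} M. Bre\v{s}ar and C. Mart\'inez, Waring problems across algebra, arXiv:2603.07033.

\bibitem{brown} K. S. Brown, {\it Cohomology of Groups}, Springer, New York, 1982.

\bibitem{dms} E. Detomi, M. Morigi and P. Shumyatsky, Words of Engel type are concise in residually finite groups, arXiv:1711.04866.

\bibitem{donkin} S. Donkin, Locally finite representations of polycyclic-by-finite groups, Proc. London Math. Soc. (3) {\bf 44} (1982), 333--348.

\bibitem{kl} P. Kropholler and K. Lorensen, Virtually torsion-free covers of minimax groups, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 53} (2020), 125--171.

\bibitem{lvo} H. Li and F. van Oystaeyen, {\it Zariskian Filtrations}, Kluwer, Dordrecht, 1996.

\bibitem{mr} J. C. McConnell and J. C. Robson, {\it Noncommutative Noetherian Rings}, Amer. Math. Soc., Providence, 2001.

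\bibitem{nikolov} N. Nikolov, Algebraic properties of profinite groups, arXiv:1108.5130.

\bibitem{passman} D. S. Passman, {\it The Algebraic Structure of Group Rings}, Wiley, New York, 1977.

\bibitem{quillen1} D. Quillen, On the associated graded ring of a group ring, J. Algebra {\bf 10} (1968), 411--418.

\bibitem{quillen2} D. Quillen, Rational homotopy theory, Ann. of Math. (2) {\bf 90} (1969), 205--295.

\bibitem{rhemtulla} A. H. Rhemtulla, Commutators of certain finitely generated soluble groups, Canad. J. Math. {\bf 21} (1969), 1160--1164.

\bibitem{rob} D. J. S. Robinson, {\it A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{rob2} D. J. S. Robinson, {\it Finiteness Conditions and Generalized Soluble Groups, Part 2}, Springer, Berlin, 1972.

\bibitem{romankov} V. A. Roman'kov, The width of verbal subgroups of solvable groups, Algebra i Logika {\bf 21} (1982), 60--72.

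\bibitem{segal} D. Segal, {\it Words: Notes on Verbal Width in Groups}, London Math. Soc. Lecture Note Ser. 361, Cambridge Univ. Press, Cambridge, 2009.

\bibitem{stroud} P. W. Stroud, {\it Topics in the theory of verbal subgroups}, Ph.D. thesis, University of Cambridge, 1966.

\end{thebibliography}
\end{document}
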